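\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathrm Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\title{Abelian covers beyond the extraspecial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(a(G)\) be the least number of abelian subgroups covering a
group \(G\), let \(z(G)\) be the index of its centre, and let \(N\)
be the largest size of a pairwise noncommuting subset. Lecomte
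determined the maxima of \(a\) and \(z\) under \(N\le n\), and their
common maximizers for \(n\ge9\). We describe the groups below these
maxima. Every finite group is a central product of a group of
central index \(e^{O(\sqrt N)}\) and a group that is trivial or
isoclinic to an extraspecial \(2\)- or \(3\)-group. Hence
\(a(G)=\sqrt{z(G)}\,e^{O(\sqrt N)}\) for each individual group.
The order \(\sqrt N\) is optimal in both statements. For large \(n\)
we find the exact maxima of \(a\) and \(z\) among groups with
\(|G'|>2\) and among nonnilpotent groups. The covering number
drops from order \(2^{n/2}\) to orders \(2^{n/6}\) and \(2^{n/8}\).
For groups of odd order its maximum is \(\exp(n^{1/2+o(1)})\).
This last result rests on a construction of partial ovoids of
nearly quadratic size in symplectic spaces over \(\F_3\).
\end{abstract}

\section{Introduction}\label{sec:intro}

Why should a group with few pairwise noncommuting elements need
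many abelian subgroups to cover it? Extraspecial \(2\)-groups show
that this can happen. We prove that an extraspecial central factor
is essentially the only possible cause. A \emph{clique} is a set
of pairwise noncommuting elements. We denote by \(\omega(G)\) the
largest size of a clique and by \(a(G)\) the least size of a cover
by abelian subgroups, and we put \(z(G)=[G:\Z(G)]\). Then
\(\omega(G)\le a(G)\le z(G)\). The associated extremal functions are
\[
 h(n)=\max_{\omega(G)\le n}a(G),\qquad
 \zeta(n)=\max_{\omega(G)\le n}z(G).
\]

The problem of estimating \(h\) is due to Erd\H{o}s \cite{erdos}.
Both functions are finite by B.~H.~Neumann \cite{neumann} and at
most exponential by Pyber \cite{pyber}. Lecomte found the
exponential rate of \(h\) \cite{asym}, its value for \(n\ge63\)
\cite{eventual}, and finally both functions for every \(n\)
\cite{index,cover}. By \cite[Theorem~1.1]{cover},
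\[
 h(n)=1+\sqrt{\zeta(n)}=1+2^{\lfloor(n-1)/2\rfloor}\qquad(n\ge9),
\]
and in this range the maximizers are the groups isoclinic to an
extraspecial \(2\)-group of order \(2^{1+2\lfloor(n-1)/2\rfloor}\).

Less is known below the maximum. The closest gap theorem we know
is \cite[Theorem~3.5]{index}: if \(z(G)=2^d\) with \(d\ge6\) even
and \(|G'|>2\), then \(\omega(G)\ge d+3\). For \(p\)-groups of odd
order, the bounds on the central index in
\cite[Theorem~3.3]{index} are exponential in \(\omega\).

Our first theorem extends the description of the maximizers, and
the square-root relation, to all finite groups.

\begin{theorem}[The extraspecial factor]\label{thm:split}
There is an absolute constant \(c\) with the following property.
Every finite group \(G\), with \(N=\omega(G)\), has subgroups
\(E,K\) such that
\[
 G=EK,\qquad [E,K]=1,\qquad z(K)\le e^{c\sqrt N},
\]
and \(E\) is trivial or isoclinic to an extraspecial \(p\)-group
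with \(p\in\{2,3\}\). Moreover,
\[
 e^{-c\sqrt N}\le\frac{a(G)}{\sqrt{z(G)}}\le e^{c\sqrt N}.
\]
In neither statement can \(c\sqrt N\) be replaced by \(o(\sqrt N)\).
\end{theorem}

The splitting is precise enough to give exact values. We say that
\(G\) has \emph{type} \((Q,r,s)\) if it has a central subgroup \(C\)
of order two such that the preimage \(U\) of \(\Z(G/C)\) satisfies
\[
 G/U\cong Q,\qquad [U:\Z(U)]=4^r,\qquad [\Z(U):\Z(G)]=2^s.
\]
Recall that \(|G'|>2\) holds exactly when \(G\) is neither abelian
nor isoclinic to an extraspecial \(2\)-group.

\begin{theorem}[The next profiles]\label{thm:profile}
The following holds for all sufficiently large \(n\).
\begin{enumerate}
\item[(i)] Write \(n=6r+i\) with \(3\le i\le8\). Among groups with
\(\omega(G)\le n\) and \(|G'|>2\), the maxima are
\[
\begin{array}{c|ccc}
 i&3,4&5&6,7,8\\ \hline
 \max a(G)&3\cdot2^r+3&5\cdot2^r+1&6\cdot2^r\\
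 \max z(G)&4\cdot4^r&8\cdot4^r&16\cdot4^r\\
 \text{type}&(C_2^2,r,0)&(C_2^2,r,1)&(C_2^2,r,2)
\end{array}.
\]
\item[(ii)] Write \(n=8r+i\) with \(4\le i\le11\). Among nonnilpotent
groups with \(\omega(G)\le n\), the maxima are
\[
\begin{array}{c|cc}
 i&4\le i\le6&7\le i\le11\\ \hline
 \max a(G)&4\cdot2^r+4&7\cdot2^r+1\\
 \max z(G)&6\cdot4^r&12\cdot4^r\\
 \text{type}&(S_3,r,0)&(S_3,r,1)
\end{array}.
\]
\end{enumerate}
In each column, the maximizers of \(a\) are exactly the groups of
the stated type, and they also maximize \(z\).
\end{theorem}

Thus \(a(G)=O(2^{\omega(G)/6})\) for every group with \(|G'|>2\).
For large \(d\), the bound \(\omega(G)\ge d+3\) quoted above becomes
the sharp bound \(\omega(G)\ge3d-6\). The threshold in
Theorem~\ref{thm:profile} is effective but large, and we do not
optimize it. Some threshold is needed, since an extraspecial group
of order \(3^5\) has \(\omega=7\) and \(a=10\)
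\cite[Section~3.1]{cover}.

It remains to say how large the factor \(E\) can be when \(p=3\).
Let \(f_p(r)\) be the clique number of an extraspecial group of
order \(p^{1+2r}\), with \(f_p(0)=1\). For \(r\ge1\), this is the
largest number of pairwise nonorthogonal vectors in a symplectic
space of dimension \(2r\) over \(\F_p\). In geometric terms, it is
the largest size of a partial ovoid of \(W(2r-1,p)\). Put
\[
 \tau(n)=\max\{2r:f_3(r)\le n\},\qquad \gamma=\log_34<1.27.
\]
Let \(h_{\rm odd}\) and \(\zeta_{\rm odd}\) be the analogues of \(h\)
and \(\zeta\) for finite groups of odd order.

\begin{theorem}[Ternary cliques and odd order]\label{thm:odd}
There is an absolute constant \(c>0\) such that
\begin{equation}\label{eq:ternary}
 \frac{c\,r^2}{(\log r)^{2\gamma}}\le f_3(r)\le2r^2+r+1
 \qquad(r\ge2).
\end{equation}
For \(n\ge4\) we have
\(\sqrt{2n}-3\le\tau(n)=O(\sqrt n\,(\log n)^\gamma)\) and
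\[
 h_{\rm odd}(n)=3^{\tau(n)/2}e^{O(\log^2n)},\qquad
 \zeta_{\rm odd}(n)=3^{\tau(n)}e^{O(\log^2n)}.
\]
In particular, both functions are \(\exp(n^{1/2+o(1)})\).
\end{theorem}

The upper bound in \eqref{eq:ternary} is the known \(p\)-rank bound;
see \cite{blokhuis-moorhouse} and \cite[Theorem~2.1]{bbir}.
The best earlier lower bound we know has order \(r^{\log_23}\) and
comes from the tensor construction of \cite{cooperstein}.
Constructions in small dimensions are given in \cite{ceria}.

\paragraph{Why the exponent is divided by three.}
Suppose \(G\) contains a large binary factor \(E\), with \(E'=C\).
A clique of \(E\) can be placed above each vertex of a clique of
\(G/C\). If \(|G'|>2\), then \(G/C\) has a clique of size three, so
\(E\) may use only a third of the permitted clique size. If \(G\) is
nonnilpotent, it may use only a quarter. The work lies in finding
\(C\) and showing that everything outside \(E\) is small.

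\paragraph{The idea of the proof.}
Following Pyber \cite{pyber}, we first pass to a subgroup of class
two and small index. We then keep passing to subgroups as long as
the derived subgroup can be reduced at a moderate cost. When this
stops, commutators can be prescribed freely, and every composition
factor of the derived subgroup multiplies the size of a clique.
This leaves a derived subgroup of order at most three
(Section~\ref{sec:kernel}). Making commutators equidistributed in
this way is an idea from the study of commuting probability; see
P.~M.~Neumann \cite{pmneumann} and Eberhard \cite{eberhard}.
A central subgroup of prime order gives the splitting
(Section~\ref{sec:products}). The exact profiles then reduce to five
families, which we treat with the simplices and spreads used in
\cite{cover} (Section~\ref{sec:models}). The ternary cliques come
from a recursion on alternating matrices
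(Section~\ref{sec:symplectic}).

\paragraph{External input.}
We use the theorem of P.~M.~Neumann and Vaughan-Lee \cite{bfc}:
if every conjugacy class of \(G\) has at most \(m\) elements, then
\begin{equation}\label{eq:bfc}
 |G'|\le m^{(3+5\log_2m)/2}.
\end{equation}
We also use the following elementary fact \cite[Lemma~2.4]{index}.
If \(\omega(G)=3\), then \(G/\Z(G)\cong C_2^2\). If \(\omega(G)=4\),
then \(G/\Z(G)\) is \(C_3^2\) or \(S_3\). Clique number two does not
occur. No step depends on the classification of finite simple groups.

\paragraph{Passing to finite groups.}
A group of finite clique number is isoclinic to a finite group
\cite[Theorem~1.1(2)]{zarrin}. Isoclinism preserves \(a\), \(\omega\),
\(z\), the derived subgroup, nilpotency, and the types with
\(r\ge1\). Hence Theorem~\ref{thm:profile} and the comparison of
\(a\) with \(\sqrt z\) extend to infinite groups. From now on, groups
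are finite. We write \([x,y]=x^{-1}y^{-1}xy\), and \(D_m\) is the
dihedral group of order \(m\). Implied constants are absolute unless
a subscript is shown. The symbols \(I\) and \(J\) denote the identity
matrix and the matrix of ones.

\section{Cliques and covers in central products}\label{sec:products}

We begin with a lemma of Pyber \cite{pyber} and include its short proof.

\begin{lemma}[Class sizes]\label{lem:classes}
If \(\omega(G)\le n\), then every element of \(G\) has at most
\(4n^2\) conjugates.
\end{lemma}

\begin{proof}
Let \(Y\) be the set of elements with more than \(2n\) conjugates.
The centralizers of the vertices of a maximal clique in \(Y\) cover
\(Y\), and each has order less than \(|G|/(2n)\). Hence \(|Y|<|G|/2\),
and every element of \(G\) is a product of two elements outside \(Y\).
Its centralizer contains the intersection of their centralizers.
\end{proof}

For \(n\ge3\), the lemma and \eqref{eq:bfc} give
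\begin{equation}\label{eq:basic}
 \log|G'|=O(\log^2n),\qquad
 [H:C_H(x_1,\ldots,x_m)]\le(4n^2)^m
\end{equation}
for all \(H\le G\) and \(x_1,\ldots,x_m\in G\). We will also use that
\(G\) is generated by \(H\) and at most \(\log_2[G:H]\) further elements.

Call a totally isotropic subspace of dimension \(r\) in a symplectic
space of dimension \(2r>0\) over \(\F_p\) a \emph{Lagrangian}.
The nonzero vectors can be partitioned among \(p^r+1\) Lagrangians,
which form a \emph{spread}. No smaller family of totally isotropic
subspaces covers the space \cite[Lemma~3.2]{cover}. The next lemma
isolates such a space inside a group. Its clique bound is the
product construction of \cite[Lemma~2.3]{index}.

\begin{lemma}[Splitting along a central subgroup]\label{lem:split}
Let \(C\le\Z(G)\) have prime order \(p\). Let \(U\) be the preimage of
\(\Z(G/C)\), and put \(A=\Z(U)\). Then \(U/A\) is a symplectic space
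over \(\F_p\), say of dimension \(2r\ge0\), and commutation embeds
\(A/\Z(G)\) in \(\Hom(G/U,C)\). Moreover \(G=EK\) with \([E,K]=1\),
where \(E=1\) if \(r=0\), and otherwise \(E\) is isoclinic to an
extraspecial group of order \(p^{1+2r}\). We have
\begin{gather}
 z(G)=p^{2r}z(K),\qquad z(K)\le z(G/C)^2,\label{eq:split-index}\\
 p^r\le a(G)\le(p^r+1)z(K),\qquad
 f_p(r)\,\omega(G/C)\le\omega(G).\label{eq:split-cover}
\end{gather}
\end{lemma}

\begin{proof}
The commutator maps \(U\times G\) into the central subgroup \(C\),
so it is multiplicative in each variable there. In particular
\([u^p,v]=1\) for \(u,v\in U\), and \(U/A\) is symplectic.
For \(a\in A\), the homomorphism \(g\mapsto[a,g]\) kills \(U\). It is
trivial exactly when \(a\in\Z(G)\). Since \(\Z(G)\le A\), this gives
the embedding.

Let \(E\) be generated by lifts \(e_1,\ldots,e_{2r}\) of a basis of
\(U/A\), and put \(K=C_G(E)\). Then \(U=EA\), \(E'\le C\) and
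\(\Z(E)=E\cap A\), so \(E\) has the stated form. Given \(g\in G\),
nondegeneracy provides \(e\in E\) with \([e_i,e]=[e_i,g]\) for all
\(i\). Thus \(ge^{-1}\in K\), and \(G=EK\). It follows that
\(\Z(K)=\Z(G)\). Also \(K\cap U=A\) and \([K:A]=[G:U]=z(G/C)\).
Therefore
\[
 z(K)=z(G/C)\,[A:\Z(G)]\le z(G/C)^2,\qquad
 z(G)=[U:A]\,z(K).
\]

The covering number of \(E\) is \(p^r+1\) if \(r\ge1\), and it is one
if \(r=0\). A cover of \(G\) restricts to a cover of \(E\). Conversely,
the products of the members of abelian covers of \(E\) and \(K\) form
an abelian cover of \(G\), and \(a(K)\le z(K)\).

Finally, since \(G=UK\), there are \(x_1,\ldots,x_k\in K\) whose images
form a maximum clique of \(G/C\). For \(e,e'\) in a maximum clique
of \(E\), we have \([ex_i,e'x_j]=[e,e'][x_i,x_j]\). This lies outside
\(C\) when \(i\ne j\), and is nontrivial when \(i=j\) and \(e\ne e'\).
The products \(ex_i\) form a clique of size \(f_p(r)k\).
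\end{proof}

When \(C=1\), we take \(E=1\), \(K=G\) and \(r=0\). Then
\eqref{eq:split-index} and \eqref{eq:split-cover} still hold.

\section{Symplectic geometry and the sharp examples}\label{sec:symplectic}

Over \(\F_2\), Isaacs showed that \(f_2(r)=2r+1\)
\cite[p.~40]{bertram}. For \(r\ge1\), a maximum clique is called a
\emph{simplex}, and its vectors sum to zero \cite[Lemma~3.1]{cover}.

For odd primes we work with matrices. An alternating matrix of rank
\(d\) is the Gram matrix of a family of vectors in a symplectic space
of dimension \(d\), obtained by factoring out the radical. Thus
\(f_p(r)\ge m\) exactly when some alternating \(m\times m\) matrix
over \(\F_p\) has rank at most \(2r\) and no zero off the diagonal.
The following bound is a case of the tensor construction in
\cite{cooperstein}.

\begin{lemma}[Cliques from a norm]\label{lem:norm}
For every prime \(p\) and every \(r\ge1\), we have
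\(f_p(r)\ge(r/2)^{\log_2p}\).
\end{lemma}

\begin{proof}
This is clear for \(p=2\). For odd \(p\), let \(k\) be the largest odd
integer with \(2^k\le2r\), so that \(2^k>r/2\). Consider the matrix
over \(\F_p\) with entries
\[
 \Nm(x-y)=\prod_{i=0}^{k-1}\bigl(x^{p^i}-y^{p^i}\bigr),
 \qquad x,y\in\F_{p^k}.
\]
It is alternating because \(k\) is odd, and its zeros are the diagonal
entries. Expanding the product writes it as a sum of \(2^k\) matrices
of rank one over \(\F_{p^k}\). Rank is unchanged by field extension,
so \(f_p(r)\ge p^k>(r/2)^{\log_2p}\).
\end{proof}

\subsection{Nearly quadratic ternary cliques}

Let \(\rho(m)\) be the least rank of an alternating \(m\times m\)
matrix over \(\F_3\) with no zero off the diagonal. Passing to
principal submatrices shows that \(\rho\) is nondecreasing.

We build a matrix indexed by triples. For two distinct triples,
one of the coordinates in which they differ will supply the entry.
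The three coordinates take precedence over one another cyclically.
As a result, each term needs to test equality in only one other
coordinate, which keeps the rank low.

\begin{lemma}[Cubing a clique]\label{lem:cube}
For \(m\ge2\), we have \(\rho(m^3)\le4m\rho(m)\).
\end{lemma}

\begin{proof}
Let \(M\) attain \(\rho(m)\), and put
\[
 M'=M\otimes(J-I)\otimes J+M\otimes J\otimes I
    +I\otimes M\otimes J+J\otimes I\otimes M.
\]
Each summand is alternating and has rank at most \(m\rho(m)\).
For triples \(x,y\), write \(s_i=M(x_i,y_i)\). Put \(\delta_i=1\) if
\(x_i=y_i\) and \(\delta_i=0\) otherwise. Then
\[
 M'(x,y)=s_1(1-\delta_2+\delta_3)+\delta_1s_2+\delta_2s_3.
\]
In terms of the set \(D=\{i:x_i\ne y_i\}\), this gives
\[
\begin{array}{c|ccccccc}
 D&\{1\}&\{2\}&\{3\}&\{1,2\}&\{2,3\}&\{1,3\}&\{1,2,3\}\\ \hline
 M'(x,y)&s_1&s_2&s_3&2s_1&s_2&s_3&s_1
\end{array}.
\]
Since \(s_i\ne0\) for \(i\in D\), all these values are nonzero.
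\end{proof}

\begin{proposition}[The least ternary rank]\label{prop:rank}
For \(m\ge3\),
\[
 \binom{\rho(m)+1}{2}\ge m-1,\qquad
 \rho(m)\le16\sqrt m\,(\log_2m)^\gamma.
\]
\end{proposition}

\begin{proof}
Let \(M\) attain \(d=\rho(m)\). Its entrywise square is \(J-I\), of
rank at least \(m-1\). The rows of this square are the values of
quadratic forms on \(m\) fixed vectors of \(\F_3^d\). Its rank is
therefore at most \(\binom{d+1}2\).

For the second bound, choose \(j\ge0\) with \(2<m^{3^{-j}}\le8\), and
put \(m_i=\lceil m^{3^{-i}}\rceil\). Since \(m_{i-1}\le m_i^3\),
Lemma~\ref{lem:cube} gives
\[
 \rho(m)\le4^jm_1\cdots m_j\,\rho(m_j)\le8\cdot4^jm_1\cdots m_j.
\]
For \(i\le j\) we have \(m^{3^{-i}}>2^{3^{j-i}}\). Hence
\[
 m_1\cdots m_j\le\sqrt m\prod_{h\ge0}\bigl(1+2^{-3^h}\bigr)
 \le\sqrt m\prod_{h\ge0}\bigl(1+2^{-2^h}\bigr)=2\sqrt m.
\]
Finally \(3^j<\log_2m\), so \(4^j<(\log_2m)^\gamma\).
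\end{proof}

The first inequality gives the upper bound in \eqref{eq:ternary}.
For large \(r\), the second gives \(\rho(m)\le2r\) at
\(m=\lfloor r^2/(64(2\log_2r)^{2\gamma})\rfloor\), which proves the
lower bound. Since \(\tau(n)=\rho(n+1)-2\), we also obtain
\begin{equation}\label{eq:tau}
 \sqrt{2n}-3\le\tau(n)=O\bigl(\sqrt n\,(\log n)^\gamma\bigr)
 \qquad(n\ge4).
\end{equation}

\subsection{Groups attaining the bounds}\label{sec:examples}

\paragraph{Two commutator forms.}
Let \(P_t\) consist of the tuples \((u,v_1,v_2,c_1,c_2)\), with
\(u,v_i\in\F_2^t\) and \(c_i\in\F_2\). The product adds the
coordinates \(u,v_1,v_2\) and has last coordinates
\(c_i+c_i'+u\cdot v_i'\). The commutator has two components
\[
 b_i=u\cdot v_i'+u'\cdot v_i\qquad(i=1,2).
\]
Each of the forms \(b_1,b_2,b_1+b_2\) has rank \(2t\), and
\(z(P_t)=8^t\). If \(B_1,B_2\) are the Gram matrices of \(b_1,b_2\) on
a clique, then the entrywise product of \(J+B_1\) and \(J+B_2\) is
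\(I\). Comparing ranks gives \(\omega(P_t)\le(2t+1)^2\).
Elements with the same values of \(u\), \(u\cdot v_1\) and
\(u\cdot v_2\) commute. Therefore
\begin{equation}\label{eq:sharp-ratio}
 a(P_t)\le4\cdot2^t=4\cdot2^{-t/2}\sqrt{z(P_t)}.
\end{equation}
Suppose \(P_t=EK\) with \([E,K]=1\) and \(|E'|\le2\). One of the three
forms comes from a functional on \(P_t'\) that kills \(E'\).
Its radical contains \(E\Z(K)\), so
\begin{equation}\label{eq:sharp-split}
 z(K)\ge[P_t:E\Z(K)]\ge4^t.
\end{equation}

\paragraph{The five types.}
Let \(E_r\) be extraspecial of order \(2^{1+2r}\), with \(r\ge1\).
Form the central product \(G=E_r\circ K\) by identifying \(\Z(E_r)\)
with a central subgroup \(C\) of order two in \(K\). Let \(A\) be the
preimage of \(\Z(K/C)\) in \(K\). If \(A\) is abelian, then \(U=E_rA\),
\(\Z(U)=A\) and \(\Z(G)=\Z(K)\). This gives the following examples.
\[
\begin{array}{c|ccccc}
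 K&C\times D_8&D_{16}&\mathrm{UT}_3(\mathbf Z/4\mathbf Z)&C\times S_3&D_{24}\\ \hline
 \text{type of }G&(C_2^2,r,0)&(C_2^2,r,1)&(C_2^2,r,2)&(S_3,r,0)&(S_3,r,1)
\end{array}
\]
In the first and fourth columns \(A=\Z(K)\). In the second and fifth,
\(C=\Z(K)\) and \(A\) is the rotation subgroup of order four.
In the third, \(\Z(K)\) is cyclic of order four, and \(A\) consists of
the unitriangular matrices whose two superdiagonal entries are even.

\section{A small central kernel}\label{sec:kernel}

We now find the subgroup to which Lemma~\ref{lem:split} will be applied.

\begin{proposition}[A kernel of order at most three]\label{prop:kernel}
Let \(n\ge3\) and \(\omega(G)\le n\). There is a central subgroup
\(C\le G'\) such that
\[
 |C|\le3,\qquad \log z(G/C)=O(\sqrt n).
\]
If \(G\) has odd order, the bound improves to \(O(n^{0.44})\).
\end{proposition}

The proof has two stages. We first obtain a kernel of order at most
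four, with an error well below \(\sqrt n\) that absorbs all logarithmic
losses. Once the kernel is bounded, it can be reduced further
without such losses.

\subsection{Prescribing commutators}

\begin{lemma}[Cliques from a stable derived subgroup]\label{lem:stable}
Let \(H\) have class two, put \(W=H'\), and let \(W_0\le W\) have order
\(p_1\cdots p_\ell\), where the \(p_j\) are primes, not necessarily
distinct. Let \(t\ge1\). If every subgroup of \(H\) of index at most
\(|W|^{2\ell t}\) has derived subgroup \(W\), then
\[
 \omega(H)\ge f_{p_1}(t)\cdots f_{p_\ell}(t).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: commuting pairs.}
We claim that there are \(\ell t\) pairs of elements of \(H\) such that
each pair has a prescribed commutator in \(W\), and elements from
different pairs commute. Suppose fewer than \(\ell t\) pairs have been
chosen, and let \(B\) be their common centralizer in \(H\). Classes of
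\(H\) have size at most \(|W|\), so \([H:B]\le|W|^{2\ell t-2}\).
For a nontrivial complex character \(\chi\) of \(W\), put
\[
 R_\chi=\{x\in B:\chi([x,y])=1\text{ for all }y\in B\}.
\]
This is a subgroup with \(R_\chi'\le\ker\chi<W\). The hypothesis
therefore gives \([B:R_\chi]>|W|^2\). The mean of \(\chi([x,y])\) over
\(y\in B\) is one for \(x\in R_\chi\) and zero otherwise. By
orthogonality of characters, the proportion of pairs in \(B\times B\)
with commutator \(w\in W\) is
\[
 \frac1{|W|}\Bigl(1+\sum_{\chi\ne1}
 \frac{\overline{\chi(w)}}{[B:R_\chi]}\Bigr)>0.
\]
So the next pair can be chosen in \(B\).

\emph{Step 2: the product clique.}
Choose a series \(1=L_0<L_1<\cdots<L_\ell=W_0\) with
\([L_j:L_{j-1}]=p_j\), and elements \(w_j\in L_j\setminus L_{j-1}\).
Step~1 gives pairs \(a_{ji},b_{ji}\) with \([a_{ji},b_{ji}]=w_j\), for
\(1\le j\le\ell\) and \(1\le i\le t\). Equip \(\mathbf Z^{2t}\) with the
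form \(\langle(u,v),(u',v')\rangle=u\cdot v'-u'\cdot v\).
Let \(X_j\subseteq\mathbf Z^{2t}\) be a set of lifts of a maximum clique
modulo \(p_j\). For \(x=(x_1,\ldots,x_\ell)\in X_1\times\cdots\times X_\ell\),
with \(x_j=(u_j,v_j)\), put
\(g_x=\prod_{j,i}a_{ji}^{u_{ji}}b_{ji}^{v_{ji}}\). Then
\[
 [g_x,g_y]=\prod_jw_j^{\langle x_j,y_j\rangle}.
\]
If \(x\ne y\), take the largest \(j\) with \(x_j\ne y_j\). The later
factors are trivial, the earlier ones lie in \(L_{j-1}\), and the
\(j\)-th lies outside \(L_{j-1}\). Hence the \(g_x\) form a clique.
\end{proof}

\subsection{Descent to a bounded kernel}

\begin{lemma}[A kernel of bounded order]\label{lem:bounded}
Fix an integer \(q\ge1\), and put \(\theta=1/\log_2(q+1)\) and
\(\ell=\lfloor\log_2q\rfloor+1\). If \(n\ge3\) and \(\omega(G)\le n\),
there is a central subgroup \(C\le G'\) with
\[
 |C|\le q,\qquad
 \log z(G/C)=O_q\bigl(n^\theta(\log n)^{4+\ell}\bigr).
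\]
\end{lemma}

\begin{proof}
\emph{Step 1: reducing the derived subgroup.}
The group \(G'\) is generated by at most \(\log_2|G'|\) elements.
By \eqref{eq:basic}, the subgroup \(C_G(G')\) has index
\(\exp(O(\log^3n))\). It has class at most two.

Put \(t=\lfloor2n^\theta\rfloor+1\), and let \(H\le C_G(G')\) satisfy
\(|H'|>q\). Since \(2^\ell>q\), the abelian group \(H'\) has a subgroup
\(W_0\) whose order exceeds \(q\) and is a product of at most \(\ell\)
primes. If every subgroup of \(H\) of index at most \(|G'|^{2\ell t}\)
had derived subgroup \(H'\), Lemmas~\ref{lem:stable}
and~\ref{lem:norm} would give
\[
 \omega(H)\ge(t/2)^{\log_2|W_0|}\ge(t/2)^{\log_2(q+1)}>n.
\]
So some such subgroup has a smaller derived subgroup. Starting from
\(C_G(G')\), we can repeat this at most \(\log_2|G'|\) times.
We reach \(H_0\le C_G(G')\) with
\[
 |H_0'|\le q,\qquad \log[G:H_0]=O_q(n^\theta\log^4n).
\]

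\emph{Step 2: making the derived subgroup central.}
Given \(H_i\), choose a set \(Y_i\) of at most \(\log_2[G:H_i]\) elements
with \(G=\langle H_i,Y_i\rangle\). Put \(H_{i+1}=C_{H_i}(Y_i)\).
By \eqref{eq:basic},
\[
 \log[G:H_{i+1}]\le\bigl(1+\log_2(4n^2)\bigr)\log[G:H_i].
\]
The sequence \(H_0'\ge H_1'\ge\cdots\) has at most \(\ell-1\) strict
inclusions. Choose \(i\le\ell-1\) with \(H_{i+1}'=H_i'\), and call this
subgroup \(C\). It is centralized by \(H_i\), which has class at most
two. It is centralized by \(Y_i\), since it lies in \(H_{i+1}\).
Thus \(C\le\Z(G)\). Modulo \(C\), the subgroup \(H_{i+1}\) commutes with
both \(H_i\) and \(Y_i\). Hence \(z(G/C)\le[G:H_{i+1}]\), and the
bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Apply Lemma~\ref{lem:bounded} with \(q=4\). Since
\(1/\log_25<0.44\), there is a central subgroup \(C_0\le G'\) with
\(|C_0|\le4\) and \(\log z(G/C_0)=O(n^{0.44})\). If \(|C_0|\le3\), take
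\(C=C_0\). This covers all groups of odd order.

Suppose \(|C_0|=4\), and let \(U\) be the preimage of \(\Z(G/C_0)\).
Put \(t=\lceil\sqrt n/2\rceil\), so that \(f_2(t)^2>n\). There is a
subgroup \(U_1\le U\) of index at most \(4^{4t}\) with \(|U_1'|\le2\).
Indeed, we can take \(U\) itself if \(U'<C_0\), and otherwise we apply
Lemma~\ref{lem:stable} to \(U\) with \(W_0=C_0\).

Put \(C=U_1'\) and \(m=\log_2[G:U_1]=O(\sqrt n)\). Choose a set \(Y\) of
at most \(m\) elements with \(G=\langle U_1,Y\rangle\). For each
\(y\in Y\), the map \(u\mapsto[u,y]\) is a homomorphism from \(U_1\) to
\(C_0\). Thus \([U_1:C_{U_1}(Y)]\le4^m\). The subgroup \(C_{U_1}(Y)\) is
central modulo \(C\), so \(z(G/C)\le8^m\).
\end{proof}

\section{Binary groups and the equality models}\label{sec:models}

We compute the invariants of the groups in Theorem~\ref{thm:profile}.
By the embedding in Lemma~\ref{lem:split}, a group of type
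\((Q,r,s)\) has \(s\le2\) when \(Q=C_2^2\), and \(s\le1\) when
\(Q=S_3\). So the following table lists all types with these quotients.

\begin{proposition}[The five families]\label{prop:models}
For \(r\ge1\), every group of one of the following types has the
indicated invariants.
\[
\begin{array}{c|ccc}
 \text{type}&\omega(G)&a(G)&z(G)\\ \hline
 (C_2^2,r,0)&6r+3&3\cdot2^r+3&4\cdot4^r\\
 (C_2^2,r,1)&6r+5&5\cdot2^r+1&8\cdot4^r\\
 (C_2^2,r,2)&6r+6&6\cdot2^r&16\cdot4^r\\
 (S_3,r,0)&8r+4&4\cdot2^r+4&6\cdot4^r\\
 (S_3,r,1)&8r+7&7\cdot2^r+1&12\cdot4^r
\end{array}
\]
\end{proposition}

\begin{proof}
The last column is \(|Q|\,4^r2^s\). Put \(A=\Z(U)\).

\emph{Step 1: dividing the group into parts.}
The nonidentity elements of \(Q\) are partitioned among its \(k\)
subgroups of prime order, where \(k=3\) for \(C_2^2\) and \(k=4\) for
\(S_3\). These subgroups are maximal. Let \(M_1,\ldots,M_k\) be their
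preimages in \(G\). Each \(M_i/C\) is cyclic modulo a central subgroup,
hence abelian. As \(U'=C\), we have \(M_i'=C\), and
\(V_i=M_i/\Z(M_i)\) is a binary symplectic space.
An element \(g\in M_i\setminus U\) is noncentral modulo \(C\). By
maximality, its centralizer in \(G/C\) is \(M_i/C\). Hence
\begin{equation}\label{eq:parts}
 C_G(g)\le M_i\qquad(g\in M_i\setminus U).
\end{equation}

Call \(i\) \emph{active} if \(M_i\) does not centralize \(A\), and let
\(\ell\) be the number of active indices. Regard \(A/\Z(G)\) as a
subgroup of order \(2^s\) in \(\Hom(Q,C)\). We see that active indices
have \([M_i:U]=2\), and that the five rows have
\[
 (k,\ell)=(3,0),\ (3,2),\ (3,3),\ (4,0),\ (4,3).
\]
It suffices to prove
\begin{equation}\label{eq:model}
 \omega(G)=k(2r+1)+\ell,\qquad
 a(G)=(k-\ell)(2^r+1)+\ell\,2^{r+1}.
\end{equation}

\emph{Step 2: the geometry of a part.}
Suppose \(i\) is inactive, and take \(g\in M_i\setminus U\).
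Commutation with \(g\) is a linear functional on \(U/A\), so it is
induced by an element of \(U\). We may therefore choose \(g\) to
centralize \(U\). Then \(g\in\Z(M_i)\), we have \(V_i\cong U/A\), and
\(M_i\setminus U\) maps onto \(V_i\).

Suppose \(i\) is active. No element of \(M_i\setminus U\) centralizes
\(A\), so \(A_i=\Z(M_i)\) has index two in \(A\). Thus
\(\dim V_i=2r+2\). Write \(\{0,e_i\}\) for the image of \(A\) in \(V_i\).
The image of \(U\) is \(e_i^\perp\), the image of \(M_i\setminus U\) is
its complement, and \(e_i^\perp/\langle e_i\rangle=U/A\).

When \(k=\ell=3\), the groups \(A_i/\Z(G)\) are the three subgroups
of order two in \(A/\Z(G)\cong C_2^2\). In this case
\begin{equation}\label{eq:union}
 A=A_1\cup A_2\cup A_3.
\end{equation}

\emph{Step 3: the clique number.}
The largest clique in \(M_i\setminus U\) has size \(2r+1\) if \(i\) is
inactive. If \(i\) is active, its size is \(2r+2\). Indeed, a clique
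outside \(e_i^\perp\) extends by \(e_i\), and some simplex contains
\(e_i\) by transitivity of the symplectic group. By \eqref{eq:parts},
the largest clique of \(G\) avoiding \(U\) has size \(k(2r+1)+\ell\).

Let \(X\) be a clique with \(t=|X\cap U|\ge1\). The set \(X\cap M_i\)
has at most \(2r+1\) elements for inactive \(i\), and at most \(2r+3\)
for active \(i\). Hence
\[
 |X|=\sum_i|X\cap M_i|-(k-1)t\le k(2r+1)+2\ell-(k-1)t.
\]
This is at most \(k(2r+1)+\ell\) unless \(k=\ell=3\) and \(t=1\).
In that case, a larger clique would have each \(X\cap M_i\) mapping
to a simplex of \(V_i\). Let \(X\cap U=\{u\}\). Replacing the image of
\(u\) by \(e_i\) gives another simplex. Both have sum zero, so \(u\)
maps to \(e_i\). Then \(u\in A\setminus A_i\) for all three indices,
contrary to \eqref{eq:union}.

\emph{Step 4: the lower bound for covers.}
By \eqref{eq:parts}, an abelian subgroup meeting \(M_i\setminus U\)
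lies in \(M_i\). It meets no other set \(M_j\setminus U\), and its image
in \(V_i\) is totally isotropic. For inactive \(i\), these images must
cover \(V_i\), which takes \(2^r+1\) subgroups. For active \(i\), they
must cover the \(2^{2r+1}\) vectors outside \(e_i^\perp\). Each image
contains at most \(2^r\) of these vectors, so \(2^{r+1}\) subgroups
are needed.

\emph{Step 5: constructing the cover.}
For inactive \(i\), lift a spread of \(V_i\). This covers \(M_i\), and
in particular \(U\). For active \(i\), take a spread of \(V_i\) and omit
the member \(\Lambda_i\) containing \(e_i\). As
\(\Lambda_i\le e_i^\perp\), the lifts of the other \(2^{r+1}\) members
cover \(M_i\setminus U\). This completes the cover unless \(k=\ell=3\).

In that case we choose the spreads more carefully. The symplectic
group is transitive on Lagrangians, so \(\Lambda_i\) can be the
preimage in \(e_i^\perp\) of any Lagrangian of \(U/A\). Choose
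complementary Lagrangians for \(i=1,2\). An uncovered element
\(u\in U\) maps into \(\Lambda_i\setminus\{0\}\) for every \(i\).
The first two conditions force \(u\in A\). The three conditions
then contradict \eqref{eq:union}. This proves \eqref{eq:model}.
\end{proof}

\section{Attaining the profiles}\label{sec:proofs}

Throughout this section, \(C\) is the subgroup given by
Proposition~\ref{prop:kernel}, and \(E,K,r\) are given by
Lemma~\ref{lem:split}. We put \(k=\omega(G/C)\).

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The abelian case is trivial, so let \(n=N\ge3\).
By \eqref{eq:split-index}, we have \(\log z(K)=O(\sqrt N)\).
Together, \eqref{eq:split-index} and \eqref{eq:split-cover} give
\[
 z(K)^{-1/2}\le\frac{a(G)}{\sqrt{z(G)}}\le2z(K)^{1/2}.
\]
The groups \(P_t\) have \(2t+1\le\omega(P_t)\le(2t+1)^2\).
Thus \eqref{eq:sharp-ratio} and \eqref{eq:sharp-split} prove that
the order \(\sqrt N\) is optimal.
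\end{proof}

\paragraph{Case map.}
Let \(\omega(G)\le n\). If \(|C|=3\), then \(2r\le\tau(n)=o(n)\) by
\eqref{eq:split-cover} and \eqref{eq:tau}. If \(|C|=2\), then
\((2r+1)k\le n\), and so
\begin{equation}\label{eq:rate}
 z(G)\le2^{n/k+O(\sqrt n)},\qquad
 a(G)\le2^{n/(2k)+O(\sqrt n)}.
\end{equation}
This leaves the following possibilities, where \(Q\) is the central
quotient of \(G/C\).
\begin{center}
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}lll@{}}
\hline
Kernel and factor & Quotient & Conclusion\\
\hline
\(|C|\ne2\), or \(r=0\) & Any & \(a(G)\le z(G)=2^{o(n)}\).\\
\(|C|=2\), \(r\ge1\) & \(k=1\) & \(|G'|=2\).\\
Same & \(k=3\), \(Q\cong C_2^2\) & \(G\) is nilpotent; Proposition~\ref{prop:models}.\\
Same & \(k=4\), \(Q\cong S_3\) & Proposition~\ref{prop:models}.\\
Same & \(k=4\), \(Q\cong C_3^2\) & \(G\) is nilpotent; \eqref{eq:rate}.\\
Same & \(k\ge5\) & \eqref{eq:rate}.\\
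\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
In (i), the stated values have orders \(2^{n/6}\) and \(2^{n/3}\).
For large \(n\), they exceed the bounds in the first row of the case
map, and also the bounds \eqref{eq:rate} with \(k\ge4\). The second
row is excluded by hypothesis. A group reaching either value
therefore has type \((C_2^2,r,s)\) with \(r\ge1\).

In (ii), the stated values have orders \(2^{n/8}\) and \(2^{n/4}\).
They exceed the bounds in the first and last rows. The only other
row containing nonnilpotent groups is that of the types \((S_3,r,s)\).

All five types occur for every \(r\ge1\), by
Section~\ref{sec:examples}. They have \(|G'|>2\), since \(U'=C\) and
\(G/C\) is nonabelian, and those with \(Q=S_3\) are nonnilpotent.
For a fixed \(Q\), list the types in Proposition~\ref{prop:models}
by increasing clique number. Along this list \(a\) increases strictly
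and \(z\) does not decrease. Both maxima are therefore attained by
the last type with clique number at most \(n\), and the maximum of
\(a\) by no other. This gives the two tables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The bounds on \(f_3\) and \(\tau\) were proved in
Section~\ref{sec:symplectic}. An extraspecial group of order
\(3^{1+\tau(n)}\) gives \(h_{\rm odd}(n)\ge3^{\tau(n)/2}+1\) and
\(\zeta_{\rm odd}(n)\ge3^{\tau(n)}\).

Let \(G\) have odd order and \(\omega(G)\le n\). Then \(|C|\in\{1,3\}\), and
\[
 z(G)=9^rz(K),\quad a(G)\le(3^r+1)z(K),\quad
 f_3(r)k\le n,\quad \log z(K)=O(n^{0.44}).
\]
In particular \(2r\le\tau(n)\), so
\begin{equation}\label{eq:odd-first}
 \log z(G)=O\bigl(\sqrt n\,(\log n)^\gamma\bigr).
\end{equation}
We may assume that \(n\) is large. If \(2r\le\sqrt n\), then both
invariants of \(G\) are below those of the extraspecial example,
because \(\tau(n)\ge\sqrt{2n}-3\). If \(2r>\sqrt n\), then
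\eqref{eq:ternary} gives \(k=O((\log n)^{2\gamma})\).
Applying \eqref{eq:odd-first} to \(G/C\) with this clique bound yields
\[
 \log z(K)\le2\log z(G/C)
 =O\bigl((\log n\,\log\log n)^\gamma\bigr)=O(\log^2n).
\]
Both upper bounds follow.
\end{proof}

The same argument gives stability at every positive exponential
rate, however small.

\begin{corollary}[A bounded complement]\label{cor:bounded}
For every \(\varepsilon>0\) there is \(b\) with the following property.
If \(z(G)\ge2^{\varepsilon\omega(G)}\), and in particular if
\(a(G)\ge2^{\varepsilon\omega(G)}\), then \(G=EK\), where \([E,K]=1\),
\(z(K)\le b\), and \(E\) is trivial or isoclinic to an extraspecial
\(2\)-group.
\end{corollary}

\begin{proof}
Put \(n=\omega(G)\). For \(n\) bounded in terms of \(\varepsilon\), take
\(K=G\), since \(z(G)\le\zeta(n)\). For larger \(n\), the case map forces
\(|C|=2\), and \eqref{eq:rate} forces \(k\le2/\varepsilon\).
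Then \(z(K)\le\zeta(k)^2\) by \eqref{eq:split-index}.
\end{proof}

\paragraph{What remains open.}
Theorem~\ref{thm:odd} leaves a factor \((\log n)^\gamma\) between the
bounds for \(\log h_{\rm odd}(n)\). By that theorem,
\(\log h_{\rm odd}(n)\) has order exactly \(\sqrt n\) if and only if
\(f_3(r)\) has order exactly \(r^2\). We have not been able to decide
this. The logarithm in our construction comes from the constant four
in Lemma~\ref{lem:cube}, which is paid at each of about
\(\log_3\log m\) steps. We also do not determine the profiles of
Theorem~\ref{thm:profile} for small \(n\), where extraspecial
\(3\)-groups compete with the five binary families.

\end{document}
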